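\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}

\title{Classes per genus modulo 4 and a question of Dirichlet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11E41, 11F37, 11F80}
\keywords{class numbers, genus theory, governing fields, mock modular forms}

\begin{document}

\begin{abstract}
Dirichlet asked which sign occurs in $\left(\frac{p-1}{2}\right)!\equiv\pm1\pmod p$ for a prime $p\equiv 3\pmod 4$. The sign is determined by the class number $h(-p)$ modulo $4$, and both signs are expected to be equally frequent. In this paper, we prove the corresponding statement for discriminants with exactly $t$ prime factors, for every $t\geq2$: the number of classes per genus is $1$ modulo $4$ as often as it is $3$ modulo $4$. We deduce this from a reciprocity law, which comes from weight $2$ modular forms built out of Hurwitz class numbers.
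\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $h(D)$ denote the class number of a fundamental discriminant $D<0$, and let $\omega(D)$ be the number of primes dividing $D$. By Gauss, the \emph{number of classes per genus} is
$$
g(D):=\frac{h(D)}{2^{\omega(D)-1}}.
$$
We put $s(D):=\pm1$ if $g(D)\equiv\pm1\pmod4$, and $s(D):=0$ if $g(D)$ is even. For a prime $p\equiv3\pmod4$, Wilson's theorem gives $\left(\frac{p-1}{2}\right)!\equiv\pm1\pmod p$, and in 1828 Dirichlet \cite{Dirichlet} asked for the sign. For $p>3$ one has (see \cite{Mordell})
$$
\left(\tfrac{p-1}{2}\right)!\equiv -s(-p)\pmod p.
$$
It is a folklore conjecture that each sign occurs for half of these primes.

Let $\cD_t(X)$ be the set of fundamental discriminants $-X\leq D<0$ with $\omega(D)=t$. Gerth \cite{Gerth} proved that the proportion of $D\in\cD_t(X)$ with $g(D)$ odd tends to a limit $\gamma_t>0$; for instance $\gamma_1=1$, $\gamma_2=\frac12$, and $\gamma_3=\frac7{16}$. The expectation about Dirichlet's sign is thus the case $t=1$ of the following.

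\begin{conjecture}\label{conj}
For every $t\geq1$ and $\varepsilon=\pm1$, we have
$$
\lim_{X\to\infty}\frac{\#\{D\in\cD_t(X): g(D)\equiv\varepsilon\pmod 4\}}{\#\cD_t(X)}=\frac{\gamma_t}{2}.
$$
\end{conjecture}

Gerth's theorem, like the later work of Fouvry and Kl\"uners \cite{FK} and Smith \cite{Smith}, concerns the $2$-part of the class group. In contrast, the residue of an odd $g(D)$ modulo $4$ depends on the $p$-parts for all primes $p\equiv 3\pmod 4$ at once. The closest earlier results are explicit congruences for discriminants with few prime factors. Williams and Currie \cite{WC} and Yamamoto \cite{Yamamoto} related $h(-pq)$ modulo $8$ to biquadratic residue symbols, and Hardy and Williams \cite{HW} obtained congruences modulo $16$. Our first result needs no such explicit formula.

\begin{theorem}\label{thm:equi}
Conjecture \ref{conj} holds for every $t\geq2$.
\end{theorem}

For example, among discriminants with three prime factors, $h(D)\equiv4\pmod{16}$ and $h(D)\equiv12\pmod{16}$ each have density $\frac7{32}$.

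We do not settle the case $t=1$. However, we can treat nearly all families of the same kind, in which a single prime varies. For odd $n$ write $n^*:=(-1)^{(n-1)/2}n$, and regard $1$ as a fundamental discriminant. Given a fundamental discriminant $m$, let $\ell\nmid m$ run over the odd primes with $m\ell^*<0$. We call $m$ \emph{exceptional} if one of the values $\pm1$ is taken by $s(m\ell^*)$ only on a set of primes of density zero. Dirichlet's family is $m=1$.

\begin{theorem}\label{thm:oneprime}
For each $r$, only finitely many $m$ with $\omega(m)=r$ are exceptional. Among the positive $m$ with $\omega(m)\leq1$, namely $1,5,8,13,17,29,\dots$, at most one is exceptional.
\end{theorem}

Both theorems follow from a reciprocity law comparing two such families. It says that the product $s(m\ell^*)s(m'\ell^*)$ has a governing field in the sense of Cohn and Lagarias \cite{CL}. To state it, fix a positive multiple $N$ of $24$. Let $G_N$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\infty$, and let $G_N^2$ be the closed subgroup generated by the squares. Then $G_N/G_N^2$ is the quotient of $(\Z/N\Z)^\times$ by its squares. We call its elements \emph{square classes}, and view them both as sets of integers and as subsets of $G_N$. Define $[d,p]$ and $[d,y]$ in $\F_2$ by
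$$
\leg{d}{p}=(-1)^{[d,p]}\quad(p\nmid d \text{ prime}),\qquad\qquad y\sqrt d=(-1)^{[d,y]}\sqrt d\quad(y\in G_N).
$$

Let $\cC$ be a square class. Let $m=d_1\cdots d_r$ be a fundamental discriminant, written as a product of prime discriminants, and suppose that the primes $p_i\mid d_i$ divide $N$. For a prime $\ell\in\cC$, the $r\times r$ matrix $A$ over $\F_2$ given by
$$
A_{ij}:=[d_j,p_i]\quad(i\neq j),\qquad\qquad A_{ii}:=[m\ell^*/d_i,\,p_i]
$$
depends only on $m$ and $\cC$. We call $m$ \emph{admissible} for $\cC$ if $m\ell^*<0$ and $A$ is invertible. By Lemma \ref{lem:redei} below, the invertibility means that $g(m\ell^*)$ is odd. For admissible $m$, define
\begin{equation}\label{eqn:kappa}
\kappa_m(y):=\sum_{1\leq i,j\leq r}[d_i,y]\left(A^{-1}\right)_{ij}[p_j,y]\in\F_2\qquad(y\in G_N).
\end{equation}

\begin{theorem}\label{thm:recip}
Suppose that $m\neq m'$ are admissible for $\cC$. Then there is a continuous class function $\Psi:G_N\to\{0,\pm1\}$, with support $\cC$, such that
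$$
\Psi(\Frob_\ell)=s(m\ell^*)\,s(m'\ell^*)
$$
for every prime $\ell\in\cC$, and
\begin{equation}\label{eqn:law}
\Psi\left(xy^2\right)=(-1)^{\kappa_m(y)+\kappa_{m'}(y)}\,\Psi(x)\qquad(x,y\in G_N).
\end{equation}
Moreover, $\Psi$ factors through a Galois extension of $\Q$ of degree at most $2^{\omega(N)+2}$.
\end{theorem}

Since $\cC$ is a coset of $G_N^2$, the law \eqref{eqn:law} determines $\Psi$ up to one overall sign. Its proof uses Hecke operators to recover $g$ modulo $4$ from the parity of $g$ at discriminants with one more prime factor, and this parity is known from R\'edei's theorem.

Section \ref{sec:facts} collects what we need about R\'edei matrices, Hurwitz class numbers, and the Chebotarev density theorem. In Section \ref{sec:forms}, we construct the relevant modular forms and attach functions on $G_N$ to them. The three theorems are proved in Section \ref{sec:proofs}.

\section{R\'edei matrices, Hurwitz class numbers, and known facts}\label{sec:facts}

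Let $D=d_1\cdots d_t<0$ be a fundamental discriminant, with $d_i$ the prime discriminant divisible by the prime $p_i$. Its \emph{R\'edei matrix} $R$ has entries $R_{ij}:=[d_j,p_i]$ for $i\neq j$ and $R_{ii}:=[D/d_i,p_i]$. R\'edei \cite{Redei} proved that the $4$-rank of the class group is $t-1-\operatorname{rank}R$. Hence $g(D)$ is odd if and only if $R$ has rank $t-1$. We write $R^{(k)}$ for $R$ with its $k$th row and column removed.

\begin{lemma}\label{lem:redei}
If $p_k$ is odd, then $g(D)\equiv\det R^{(k)}\pmod2$.
\end{lemma}

\begin{proof}
The columns of $R$ sum to zero. By quadratic reciprocity for $i\neq j$, and then by the product formula for $i=j$, the sign $(-1)^{R_{ij}}$ is the Hilbert symbol $(p_i,D)_{p_j}$. Write $D=-n$ or $D=-4n$ with $n$ squarefree. Since $(n,-n)_{p_j}=1$, the rows with $p_i\mid n$ sum to zero, and these include the $k$th row. Therefore $R$ and $R^{(k)}$ have the same rank.
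\end{proof}

Let $H(n)$ be the Hurwitz class number, with $H(0):=-\frac1{12}$. For a fundamental discriminant $D<-4$ and $w\geq1$, we have
\begin{equation}\label{eqn:Hformula}
H\left(|D|w^2\right)=h(D)\sum_{e\mid w}\mu(e)\leg De\sigma\left(\frac we\right),
\end{equation}
where $\sigma$ is the sum of divisors. Put $q:=e^{2\pi i\tau}$, $v:=\operatorname{Im}\tau$, and $\vartheta(\tau):=\sum_{k\in\Z}q^{k^2}$. The generating function of the $H(n)$ is a mock modular form, in the following sense.

\begin{theorem}[Hirzebruch--Zagier \cite{HZ}]\label{thm:HZ}
With $\Gamma(\cdot\,;\cdot)$ the incomplete Gamma function,
$$
\widehat{\cH}(\tau):=\sum_{n\geq0}H(n)q^n+\frac1{8\pi\sqrt v}+\frac1{4\sqrt\pi}\sum_{k\geq1}k\,\Gamma\left(-\tfrac12;4\pi k^2v\right)q^{-k^2}
$$
transforms like $\vartheta^3$ under $\Gamma_0(4)$.
\end{theorem}

We also require a uniform form of the Chebotarev density theorem. The hypothesis on $\psi$ below removes both the main term and the effect of a possible Landau--Siegel zero.

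\begin{lemma}\label{lem:cheb}
Let $K/\Q$ be Galois of degree at most $n$ and unramified outside $N\infty$, where $N\geq 2$. Let $\psi$ be a class function on $\Gal(K/\Q)$ with $|\psi|\leq1$. Suppose that there is a $y$ with $\psi(xy^2)=-\psi(x)$ for all $x$. Then
$$
\sum_{\ell\leq u,\ \ell\nmid N}\psi(\Frob_\ell)=o\left(\frac u{\log u}\right)\qquad\text{as }\frac{\log u}{\log N}\to\infty,
$$
at a rate depending only on $n$.
\end{lemma}

\begin{proof}
We have $\log|\operatorname{disc}K|\ll_n\log N$ by Proposition 6 of \cite{Serre}. Theorem 1.1 of Thorner and Zaman \cite{TZ} then shows that the number of $\ell\leq u$ with Frobenius in a conjugacy class $C$ is
$$
\frac{|C|}{[K:\Q]}\left(\Li(u)-\theta_1(C)\Li\left(u^{\beta_1}\right)\right)(1+o(1)).
$$
Here $\beta_1$ is the Landau--Siegel zero of $\zeta_K$, and $\theta_1=0$ if there is none. Otherwise, by Theorem 1.4 of \cite{TZ} applied to the group generated by $x\in C$, we have $\theta_1(C)=1$ if the zeta function of the fixed field of $x$ vanishes at $\beta_1$, and $\theta_1(C)=-1$ if it does not. By Theorem 3 of \cite{Stark}, the subfields whose zeta functions vanish at $\beta_1$ are exactly those containing a certain field of degree at most $2$. Thus $\theta_1$ is a character of order at most $2$. The substitution $x\mapsto xy^2$ now gives $\sum_x\psi(x)=\sum_x\psi(x)\theta_1(x)=0$, and the lemma follows.
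\end{proof}

\section{Weight $2$ modular forms and Galois representations}\label{sec:forms}

Throughout this section, $m\neq m'$ are admissible for $\cC$. In particular, they have the same sign. We first observe that
\begin{equation}\label{eqn:nosquare}
\cC\text{ contains no integer of the form }\pm k^2.
\end{equation}
Otherwise $\ell^*$ would be a square modulo $N$ for $\ell\in\cC$, so that $[\ell^*,p]=0$ for all $p\mid N$. The columns of $A$ would then sum to zero. This contradicts admissibility, because at least one of $m,m'$ differs from $1$.

\subsection{}
We begin with the modular forms. Define
$$
F_m(\tau)=\sum_{n\geq1}c_m(n)q^n:=2^{-\omega(m)}\sum_{n\geq1,\ n\in\cC}H(|m|n)q^n.
$$
Sieving $\widehat\cH$ in order to remove its non-holomorphic part, and multiplying it by a theta function in order to reach weight $2$, are familiar devices; see \cite{Beckwith} and \cite{BK}, respectively.

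\begin{lemma}\label{lem:modular}
The product $F_m\vartheta$ is a holomorphic modular form of weight $2$ with character $\chi_m:=\leg{4|m|}{\cdot}$ on $\Gamma_0(M)$, where $M$ is a power of $N$.
\end{lemma}

\begin{proof}
Apply the operator $U(|m|)$ to $\widehat\cH$. The result transforms with weight $\frac32$ and character $\chi_m$ (see Proposition 1.5 of \cite{Shimura}, whose proof does not use holomorphy). Next, keep only the terms whose index lies in $\cC$. The indicator function of $\cC$ is a linear combination of real Dirichlet characters modulo $N$. Twisting by such a character preserves $\chi_m$ and adds no prime outside $N$ to the level.

By Theorem \ref{thm:HZ}, a non-holomorphic term can survive only at an index $n\in\cC$ with $|m|n=-k^2$. As $n$ is prime to $m$, this makes $-n$ a square, which \eqref{eqn:nosquare} excludes. The sieved function is therefore $2^{\omega(m)}F_m$. Its coefficients grow polynomially, so it is holomorphic at the cusps. Finally, $\vartheta^4$ has weight $2$ and trivial character.
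\end{proof}

\begin{lemma}\label{lem:coeffs}
The $c_m(n)$ are integers, and $c_m(n)\equiv c_{m'}(n)\pmod2$ for all $n$. For distinct primes $\ell,\ell'$, we have
$$
c_m(\ell)=g(m\ell^*)\quad\text{if }\ell\in\cC,\qquad\qquad c_m(\ell\ell')=2g(m\ell^*\ell'^*)\quad\text{if }\ell\ell'\in\cC.
$$
\end{lemma}

\begin{proof}
Write a positive $n\in\cC$ as $n_0w^2$ with $n_0$ squarefree. Then $n_0\in\cC$, and $n_0\geq5$ by \eqref{eqn:nosquare} and since $6\mid N$. Hence $D:=mn_0^*<-4$ is a fundamental discriminant, and \eqref{eqn:Hformula} gives
$$
c_m(n)=2^{\omega(n_0)-1}g(D)\sum_{e\mid w}\mu(e)\leg De\sigma\left(\frac we\right).
$$
This proves the integrality and the two formulas. If $\omega(n_0)\geq2$, then $c_m(n)$ and $c_{m'}(n)$ are both even. If $n_0$ is prime, then $g(mn_0^*)$ and $g(m'n_0^*)$ are both odd. Moreover, the parity of the sum over $e$ does not depend on $m$, because $\leg De$ is odd exactly when $(e,n_0)=1$.
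\end{proof}

The function \eqref{eqn:kappa} enters through the coefficients at products of two primes.

\begin{lemma}\label{lem:twoprimes}
Let $\ell\neq\ell'$ be primes with $\ell\ell'\in\cC$, and let $y\in G_N$ be a Frobenius element at $\ell$. Then
$$
g(m\ell^*\ell'^*)\equiv[m,\ell]+[\ell'^*,\ell]+\kappa_m(y)\pmod2.
$$
\end{lemma}

\begin{proof}
Remove the row and column of $\ell'$ from the R\'edei matrix of $m\ell^*\ell'^*$. Since $\ell\ell'\in\cC$, what remains is
$$
\begin{pmatrix}A&\mathbf b\\ \mathbf a^{T}&[m\ell'^*,\ell]\end{pmatrix},\qquad \mathbf a_i=[d_i,\ell]=[d_i,y],\qquad \mathbf b_j=[\ell^*,p_j]=[p_j,y].
$$
The last equality is quadratic reciprocity, and it also holds for $p_j=2$. As $\det A=1$ in $\F_2$, this matrix has determinant $[m\ell'^*,\ell]+\mathbf a^TA^{-1}\mathbf b$. Now apply Lemma \ref{lem:redei}.
\end{proof}

\subsection{}
We next pass from Fourier coefficients to functions on $G_N$. The use of $\vartheta\equiv1\pmod2$ to bring Galois representations to bear on forms of half-integral weight goes back to Ono and Skinner \cite{OS}.

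\begin{lemma}\label{lem:galois}
Write $F_m\vartheta=\sum_na_m(n)q^n$. There is a continuous class function $\Lambda_m:G_N\to\Z_2$ with $\Lambda_m(\Frob_\ell)=a_m(\ell)$ for all primes $\ell\nmid N$. It is odd on $\cC$. If $y$ and $x$ are any Frobenius elements at distinct primes $\ell,\ell'\nmid N$, respectively, then
\begin{equation}\label{eqn:hecke}
a_m(\ell\ell')=\Lambda_m(xy)+\chi_m(\ell)\,\ell\,\Lambda_m\left(xy^{-1}\right).
\end{equation}
\end{lemma}

\begin{proof}
The Hecke operators $T_\ell$ with $\ell\nmid N$ are simultaneously diagonalizable on the space in Lemma \ref{lem:modular}. Hence there are finitely many systems of eigenvalues $\lambda_j$ and algebraic numbers $b_j$ such that $a_m(n)=\sum_jb_j\lambda_j(n)$ whenever $(n,N)=1$. Fix an embedding $\overline\Q\subset\overline\Q_2$. For each $j$ there is a continuous representation $\rho_j:G_N\to\mathrm{GL}_2(\overline\Q_2)$, reducible in the Eisenstein case, with
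$$
\tr\rho_j(\Frob_\ell)=\lambda_j(\ell),\qquad\det\rho_j(\Frob_\ell)=\chi_m(\ell)\ell
$$
(Th\'eor\`eme 6.1 of \cite{DS}). Put $\Lambda_m:=\sum_jb_j\tr\rho_j$. Frobenius elements are dense in $G_N$, so $\Lambda_m$ takes values in $\Z_2$. It is odd on $\cC$ because $a_m(\ell)\equiv c_m(\ell)\equiv1\pmod2$ for $\ell\in\cC$. Finally, the Cayley--Hamilton theorem gives
$$
\lambda_j(\ell\ell')=\tr\rho_j(x)\tr\rho_j(y)=\tr\rho_j(xy)+\det\rho_j(y)\tr\rho_j\left(xy^{-1}\right).
$$
Multiplying by $b_j$ and summing over $j$ yields \eqref{eqn:hecke}.
\end{proof}

\section{Proof of Theorems \ref{thm:recip}, \ref{thm:oneprime}, and \ref{thm:equi}}\label{sec:proofs}

We first prove the reciprocity law and illustrate it with an example. We then apply it to families with one varying prime, and finally to Conjecture \ref{conj}.

\begin{proof}[Proof of Theorem \ref{thm:recip}]
By Lemma \ref{lem:coeffs}, the series $\frac12(F_m-F_{m'})$ has integer coefficients. Since $\vartheta\equiv1\pmod2$, the numbers $b(n):=\frac12(a_m(n)-a_{m'}(n))$ are integers which satisfy
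\begin{equation}\label{eqn:b}
b(n)\equiv\tfrac12\left(c_m(n)-c_{m'}(n)\right)\pmod2.
\end{equation}
By density, $\varphi:=\frac12(\Lambda_m-\Lambda_{m'})$ therefore takes values in $\Z_2$. Define $\Psi:=(-1)^{\varphi}$ on $\cC$ and $\Psi:=0$ elsewhere. For a prime $\ell\in\cC$, we have $\varphi(\Frob_\ell)\equiv\frac12(g(m\ell^*)-g(m'\ell^*))\pmod2$. Thus $\Psi(\Frob_\ell)=s(m\ell^*)s(m'\ell^*)$.

Now let $y$ and $x$ be Frobenius elements at distinct primes $\ell$ and $\ell'$ with $\ell\ell'\in\cC$. Then $xy$ and $xy^{-1}$ lie in $\cC$. Subtracting the identities \eqref{eqn:hecke} for $m$ and $m'$ gives
\begin{align*}
b(\ell\ell')&=\varphi(xy)+\chi_m(\ell)\,\ell\,\varphi\left(xy^{-1}\right)+\frac{\chi_m(\ell)-\chi_{m'}(\ell)}2\,\ell\,\Lambda_{m'}\left(xy^{-1}\right)\\
&\equiv\varphi(xy)+\varphi\left(xy^{-1}\right)+[mm',\ell]\pmod2.
\end{align*}
Here we used that $\Lambda_{m'}$ is odd on $\cC$ and that $mm'>0$. On the other hand, \eqref{eqn:b} and Lemmas \ref{lem:coeffs} and \ref{lem:twoprimes} give
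$$
b(\ell\ell')\equiv g(m\ell^*\ell'^*)+g(m'\ell^*\ell'^*)\equiv[mm',\ell]+\kappa_m(y)+\kappa_{m'}(y)\pmod2,
$$
the two symbols $[\ell'^*,\ell]$ having cancelled. Comparing, we obtain
$$
\varphi(xy)+\varphi\left(xy^{-1}\right)\equiv\kappa_m(y)+\kappa_{m'}(y)\pmod2.
$$
Pairs of Frobenius elements at distinct primes are dense in $G_N\times G_N$, so this holds whenever $xy\in\cC$. Replacing $x$ by $xy$ proves \eqref{eqn:law} for $x\in\cC$. For $x\notin\cC$, both sides of \eqref{eqn:law} vanish.

By \eqref{eqn:law} and continuity, there is a continuous homomorphism $\eta:G_N^2\to\{\pm1\}$ with $\Psi(xz)=\eta(z)\Psi(x)$. It is invariant under conjugation by $G_N$, because $\Psi$ is a class function. Hence $\Psi$ factors through $G_N/\ker\eta$, whose order is at most $2[G_N:G_N^2]=2^{\omega(N)+2}$.
\end{proof}

\subsection{An example}
Theorem \ref{thm:recip} turns a single class number computation into a congruence for a whole square class. We illustrate this with a formula of the classical type, in which $\leg{\cdot}{\ell}_4$ is the rational biquadratic symbol.

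\begin{corollary}
For every prime $\ell\equiv5\pmod{24}$, one has
$$
s(-3\ell)\,s(-4\ell)=(-1)^{\frac{\ell-5}8}\leg6\ell_4.
$$
\end{corollary}

\begin{proof}
Take $N=24$ and let $\cC$ be the class of $5$. Both $-3$ and $-4$ are admissible, and
$$
\kappa_{-3}(y)+\kappa_{-4}(y)=[-3,y][3,y]+[-1,y][2,y]=[2,y]+[6,y][-6,y].
$$
The element $y^2$ multiplies $e^{\pi i/8}$ by $(-1)^{[2,y]}$, and it multiplies $\sqrt[4]6$ by $(-1)^{[6,y][-6,y]}$. So the right-hand side of the claimed formula, as a function of $\Frob_\ell$, also satisfies \eqref{eqn:law}. The two sides agree at $\ell=5$, where $h(-15)=h(-20)=2$, and hence they agree on $\cC$.
\end{proof}

For instance, if $\ell=53$, then $h(-159)=10$, $h(-212)=6$, and $6^{13}\equiv-1\pmod{53}$.

\subsection{One varying prime}

\begin{proof}[Proof of Theorem \ref{thm:oneprime}]
Suppose that $m$ and $m'$ are admissible for a common class $\cC$ modulo $N=24|mm'|$, and that $\kappa_m\neq\kappa_{m'}$. By Theorem \ref{thm:recip} and the Chebotarev density theorem, $s(m\ell^*)s(m'\ell^*)$ takes each sign for half of the primes in $\cC$. Hence $m$ and $m'$ cannot both be exceptional. Note that we may prescribe $\ell$ modulo $4$ and the symbols $[\ell^*,p]$ for $p\mid N$ independently.

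If $m\neq m'$ are positive and each has at most one prime factor, choose $\ell\equiv3\pmod4$ and $[\ell^*,p]=1$ for $p\mid mm'$. Then $\kappa_m=[m,\cdot]$ and $\kappa_{m'}=[m',\cdot]$ are different. This proves the second claim.

Now suppose that infinitely many $m=d_1\cdots d_r$, with $p_1<\dots<p_r$, are exceptional. Pass to a sequence along which each $d_i$ is either constant or tends to infinity in absolute value, and along which the signs of the $d_i$ and the symbols $[d_j,p_i]$ are constant. Let $m$ be one term. Let $m'=d_1'\cdots d_r'$ be a later term whose non-constant primes $p_i'$ do not divide $6m$; these include $p_r'$.

The off-diagonal entries of $A$ are the same for $m$ and $m'$. We can choose diagonal entries one after another so that all leading principal minors equal $1$. We then choose $\cC$, with $m\ell^*<0$ and $[\ell^*,p_i]=[\ell^*,p_i']$, so as to produce this diagonal. Both $m$ and $m'$ are now admissible with the same matrix $A$, and $(A^{-1})_{rr}=1$ by Cramer's rule. Take $y$ with $[p_r',y]=1$, $[-1,y]=0$, and $[p,y]=0$ for all other primes $p\mid N$. Then $\kappa_m(y)=0$ and $\kappa_{m'}(y)=1$, which is a contradiction.
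\end{proof}

\subsection{The case $t\geq2$ of Conjecture \ref{conj}}
Fix $t\geq2$ and $0<\delta<1$, and let $T$ be large. Partition $(1,\infty)$ into the intervals $(u/(1+\delta),u]$, where $u$ is a power of $1+\delta$. A \emph{box} is a product $P_1\times\dots\times P_t$, where $P_i$ is the set of primes in such an interval with right endpoint $u_i$, and
$$
u_1\geq T,\qquad u_{i+1}\geq u_i^T\quad(1\leq i<t).
$$
By the prime number theorem, $|P_i|\asymp_\delta u_i/\log u_i$.

\begin{lemma}\label{lem:box}
As $T\to\infty$ with $t$ and $\delta$ fixed, we have, uniformly over all boxes,
$$
\sum_{\substack{p_i\in P_i\ (1\le i\le t)\\ p_1\cdots p_t\equiv3\ (\mathrm{mod}\ 4)}}s(-p_1\cdots p_t)=o\left(|P_1|\cdots|P_t|\right).
$$
\end{lemma}

\begin{proof}
For real functions $\psi_\nu$ on a finite set $P$ and any $P'\subset P$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:CS}
\Bigg(\sum_\nu\bigg|\sum_{\ell\in P'}\psi_\nu(\ell)\bigg|\Bigg)^2\leq|P|\sum_{\nu,\nu'}\bigg|\sum_{\ell\in P}\psi_\nu(\ell)\psi_{\nu'}(\ell)\bigg|.
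\end{equation}
The \emph{type} of a tuple consists of the residues of the $p_i$ modulo $24$ and the R\'edei matrix $R$. There are $O_t(1)$ types, so we may fix one, and we may assume that $R$ has rank $t-1$. Let $e(p_1,\dots,p_t)$ be $s(-p_1\cdots p_t)$ for tuples of this type, and $0$ for all other tuples.

Put $\epsilon_j:=1$ if $p_j\equiv3\pmod4$ and $\epsilon_j:=0$ otherwise. Write $y_0:=[-1,y]$ and $y_j:=[p_j^*,y]$. If $p_k$ plays the role of $\ell$ and $m=\prod_{j\neq k}p_j^*$, then $A=R^{(k)}$, and \eqref{eqn:kappa} becomes
\begin{equation}\label{eqn:kappatype}
\kappa_m(y)=\sum_{i,j\neq k}y_i\left(A^{-1}\right)_{ij}\left(y_j+\epsilon_jy_0\right).
\end{equation}
As a function of $y_0$ and the $y_j$, this depends only on $k$ and the type.

\smallskip
\emph{Case 1: the function \eqref{eqn:kappatype} for $k=t$ is not identically zero.}
Identify $(p_1,\dots,p_{t-1})$ with $m$, and write $\ell=p_t$. Let $m$ and $m'$ be coprime, and suppose that $e(m,\ell)e(m',\ell)$ is not identically zero on $P_t$. It is then supported on the primes in one square class modulo $N=24|mm'|$, and it equals $\Psi(\Frob_\ell)$ with $\Psi$ as in Theorem \ref{thm:recip}. By coprimality, there is a $y$ with $\kappa_m(y)=1$ and $[p^*,y]=0$ for all $p\mid m'$. Thus $\kappa_{m'}(y)=0$ and $\Psi(xy^2)=-\Psi(x)$. The field cut out by $\Psi$ has degree $O_t(1)$, and $\log u_t/\log N\gg_tT$. Lemma \ref{lem:cheb} therefore gives
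$$
\sum_{\ell\in P_t}e(m,\ell)e(m',\ell)=o(|P_t|).
$$
The proportion of pairs $m,m'$ which are not coprime is $o(1)$. The claim follows from \eqref{eqn:CS} applied to the functions $e(m,\cdot)$.

\smallskip
\emph{Case 2: the function \eqref{eqn:kappatype} for $k=t$ is identically zero.}
Setting $y_0=0$ shows that the inverse of $R^{(t)}$ is alternating, and hence so is $R^{(t)}$. Setting $y_0=1$ then shows that $\epsilon_j=0$ for $j<t$, so that $\epsilon_t=1$. Thus $R$ is symmetric. Its entries sum to zero, so its trace vanishes and $R$ is alternating as well.

We now take $k=t-1$. The inverse $B$ of $R^{(t-1)}$ is alternating, and \eqref{eqn:kappatype} reduces to
\begin{equation}\label{eqn:case2}
\kappa_m(y)=y_0\sum_{j\neq t-1}B_{jt}\,y_j.
\end{equation}
Since $B$ is invertible and $B_{tt}=0$, there is an $i\leq t-2$ with $B_{it}=1$. Fix all primes other than $p=p_i$ and $\ell=p_{t-1}$, and let $m_0$ be the product of their prime discriminants. It suffices to show, uniformly in $m_0$, that
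$$
S:=\sum_{p\in P_i}\sum_{\ell\in P_{t-1}}e(p,\ell)=o(|P_i||P_{t-1}|).
$$
As $m_0$ contains the large prime $p_t$, we first replace $\Psi$ by a function of small conductor.

For distinct $p,p'\in P_i$, both $1$ modulo $4$, write $pp'=\alpha\overline\alpha$ with $\alpha\in\Z[\sqrt{-1}]$. The Galois action on the pair $(\sqrt\alpha,\sqrt{\overline\alpha})$ defines a representation $\rho$ by signed $2\times2$ permutation matrices. The matrix $\rho(y)$ is diagonal if and only if $[-1,y]=0$, and the product of its nonzero entries is $(-1)^{[pp',y]}$. Consequently $\rho(y^2)=(-1)^{[-1,y][pp',y]}I$. Define
$$
\psi_{p,p'}(x):=\begin{cases}\frac12\tr\rho(x)&\text{if }[-1,x]=0\text{ and }[p,x]=[p',x]=R_{t-1,i},\\ 0&\text{otherwise.}\end{cases}
$$
This is a class function for a field of degree at most $16$ which is unramified outside $2pp'\infty$. It equals $\pm1$ in the first case of its definition, and
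\begin{equation}\label{eqn:psilaw}
\psi_{p,p'}\left(xy^2\right)=(-1)^{[-1,y][pp',y]}\,\psi_{p,p'}(x).
\end{equation}

Let $P'\subset P_{t-1}$ consist of the primes in the square class modulo $24|m_0|$ prescribed by the type. Suppose that $e(p,\ell)e(p',\ell)$ is not identically zero. Its support is then the set of $\ell\in P'$ with $\psi_{p,p'}(\Frob_\ell)\neq0$, and this set lies in a single square class $\cC$ modulo $24|m_0|pp'$. Let $\Psi$ be the function which Theorem \ref{thm:recip} attaches to $m_0p$ and $m_0p'$. By \eqref{eqn:case2}, we have $\kappa_{m_0p}(y)+\kappa_{m_0p'}(y)=[-1,y][pp',y]$. Hence \eqref{eqn:law} and \eqref{eqn:psilaw} show that $\Psi\psi_{p,p'}$ is constant on $\cC$. Applying the Cauchy--Schwarz inequality in $\ell$, we obtain
\begin{equation}\label{eqn:Sbound}
S^2\leq|P_i||P_{t-1}|^2+|P_{t-1}|\sum_{p\neq p'}\bigg|\sum_{\ell\in P'}\psi_{p,p'}(\Frob_\ell)\bigg|.
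\end{equation}

If $\{p,p'\}\neq\{\tilde p,\tilde p'\}$, choose $y$ with $[-1,y]=[pp'\tilde p\tilde p',y]=1$. By \eqref{eqn:psilaw}, Lemma \ref{lem:cheb} applies to $\psi_{p,p'}\psi_{\tilde p,\tilde p'}$, with $N\leq2u_i^4$. It shows that the sum of this product over $P_{t-1}$ is $o(|P_{t-1}|)$. By \eqref{eqn:CS}, the sum over $p\neq p'$ in \eqref{eqn:Sbound} is therefore $o(|P_i|^2|P_{t-1}|)$, whatever the subset $P'$ may be. This gives the required bound for $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Put $Z:=X(\log\log X)^{t-1}/\log X$. By Landau's theorem, the number of squarefree integers up to $X$ with $t$ prime factors is asymptotic to $Z/(t-1)!$, and $\#\cD_t(X)\asymp_tZ$. In view of Gerth's theorem, it suffices to show that $\sum_{D\in\cD_t(X)}s(D)=o(Z)$. The even discriminants and those with $|D|\leq\sqrt X$ contribute $o(Z)$. We may thus write $D=-p_1\cdots p_t$ with odd primes $p_1<\dots<p_t$ and assume that $|D|>\sqrt X$.

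If $(p_1,\dots,p_t)$ lies in no box, then either $p_1\leq T$, or $p_{i+1}\leq p_i^{2T}$ for some $i$. For $i=t-1$, the latter forces $p_{t-1}\geq X^{1/(4tT)}$. In every case, one of $p_1,\dots,p_{t-1}$ is confined, once the others are given, to a range over which $\sum1/p=O_{t,T}(1)$. Given $n=p_1\cdots p_{t-1}\leq X^{1-1/t}$, there are $O_t(X/(n\log X))$ choices of $p_t$. So the discriminants which lie in no box contribute $O_{t,T}(Z/\log\log X)$.

In a box containing products on both sides of $X$, every product exceeds $X(1+\delta)^{-t}$. By Landau's theorem, such boxes contribute $O_t(\delta Z)$ for large $X$. To the remaining boxes we apply Lemma \ref{lem:box}. Altogether,
$$
\limsup_{X\to\infty}\frac1Z\bigg|\sum_{D\in\cD_t(X)}s(D)\bigg|\ll_t\delta+E(T),
$$
where $E(T)\to0$ as $T\to\infty$ for fixed $t$ and $\delta$. Letting first $T\to\infty$ and then $\delta\to0$ completes the proof.
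\end{proof}

\end{document}
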